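# A two-term Weyl law for the Poincaré operator in an ellipsoid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the inertial modes of polynomial degree $n$ in a rotating triaxial ellipsoid. Colin de Verdière and Vidal proved that their frequencies have a limit distribution. We prove a two-term asymptotic formula with remainder $O(n^{2/3}\log^C n)$, for every ellipsoid, every rotation axis and every non-zero frequency inside the spectrum. Its coefficients are the area and the perimeter of a spherical ellipse. We show that the distribution functions converge at the rate $1/n$ with an absolute constant, and that this rate is optimal for every ellipsoid. We also answer two questions of these authors: we find the asymptotics of the extreme eigenvalues, and we prove that the limit distribution determines the ellipsoid and the rotation vector. The main tool is an exact comparison with a Dirichlet problem on the sphere.

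## 1. Introduction

An incompressible fluid in solid-body rotation supports small oscillations restored by the Coriolis force. These inertial modes take part in the dynamics of stars and planetary cores [Gr], whose shapes are nearly ellipsoidal. Let $A=\mathrm{diag}(A_1,A_2,A_3)$ be positive, and let
$$E=\{x\in\mathbb R^3\mid Ax\cdot x\le 1\}.$$
Fix $\Omega\in\mathbb R^3\setminus0$ and put $\omega=|\Omega|$. A mode of frequency $\lambda$ is a vector field $v$, tangent to $\partial E$, such that
$$i\lambda v+\Omega\wedge v=-\nabla\psi,\qquad \operatorname{div}v=0 .$$

The problem goes back to Poincaré [Po] and Cartan [Ca]. Bryan [Br] solved it for a spheroid rotating about its axis. No explicit solution is known in general, but the polynomial modes form a complete set [BR, Iv]. Colin de Verdière and Vidal [CV1] proved by microlocal analysis that the frequencies of the modes of degree $n$ have a limit distribution, and they went on to study stratified fluids [VC, CV2]. Their theorem gives the counting function up to $o(n^2)$. We know of no earlier remainder estimate.

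In this paper, we determine the term of order $n$ and bound the remainder by a smaller power of $n$. We first move the problem to a sphere. There, the counting function is that of a Dirichlet Laplacian, corrected by the index of a Hermitian matrix $H$ of size $2n+3$. We then prove that $H$ has almost as many positive as negative eigenvalues.

Several ideas come from earlier work.

- The matrix $H$ is the sum of a Dirichlet-to-Neumann map and a rotation. The Kelvin operator of [CV2] has the same structure, and that paper also shows that the pressure restricts to a spherical harmonic on $\partial E$.
- Lamé functions were used for this problem in [Ca]. Their link with harmonic polynomials vanishing on a cone is studied in [AK].
- Locally, $H$ is a matrix version of the Maryland model. The Cayley transform in Appendix B comes from that theory [GPF, Si].
- The exponent $2/3$ is the one obtained for the disc in [KF, CdV]. The dissection in Section 6 follows the elementary method of Voronoi and Vinogradov for counting lattice points.

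## 2. Poincaré operator in ellipsoids

### 2.1. Notation and known results

Let $\Pi$ be the Leray projector of $E$. The Poincaré operator is $Pv=i\Pi(\Omega\wedge v)$, acting on the range of $\Pi$. Let $\mathcal V_n^0$ be the space of polynomial fields of degree at most $n$ that are divergenceless and tangent to $\partial E$. The space $\mathcal W_n=\mathcal V_n^0\cap(\mathcal V^0_{n-1})^\perp$ is invariant under $P$ and has dimension $d_n=n(n+2)$ [CV1, Section 2].

We write $\mu_1^n\ge\dots\ge\mu^n_{d_n}$ for the eigenvalues of $P$ on $\mathcal W_n$. They lie in $[-\omega,\omega]$ and are symmetric about $0$, by complex conjugation. We put
$$\nu_n(\lambda)=\#\{j\mid\mu_j^n>\lambda\},\qquad \pi_n=\frac1{d_n}\sum_j\delta(\mu_j^n).$$

We parametrise $\partial E$ by $x=A^{-1/2}\xi$ with $\xi\in S^2$, so that $\eta=A^{1/2}\xi$ is normal to $\partial E$ at $x$. For $0<\lambda<\omega$, the set
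$$D_\lambda=\{\xi\in S^2\mid \Omega\cdot\eta>\lambda|\eta|\}$$
is a spherical ellipse. We denote its area by $|D_\lambda|$ and its perimeter by $|\partial D_\lambda|$.

Theorems 2.2 and 7.1 of [CV1] state that $\pi_n$ converges weakly to the even, atomless probability measure $\pi_\infty$ given by $\pi_\infty((\lambda,\omega])=|D_\lambda|/4\pi$.

### 2.2. Main results

**Theorem 2.1.** *For every $E$, every $\Omega$ and every $\lambda\in(0,\omega)$,*
$$\nu_n(\lambda)=\frac{|D_\lambda|}{4\pi}\Big(n+\frac32\Big)^2-\frac{|\partial D_\lambda|}{4\pi}\Big(n+\frac32\Big)+O\big(n^{2/3}(\log n)^C\big).\tag{2.1}$$
*The exponent $C$ is absolute. The implied constant depends on $E$, $\Omega$ and $\lambda$.*

No symmetry and no hypothesis on periodic rays is required. Negative frequencies follow from the symmetry of the spectrum.

**Theorem 2.2.** *There is an absolute constant $C$ such that, for all $E$, $\Omega$, $n\ge1$ and all intervals $\mathcal I\subset\mathbb R$,*
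$$|\pi_n(\mathcal I)-\pi_\infty(\mathcal I)|\le C/n .$$
*This rate is optimal for every $E$ and $\Omega$: for each $\lambda\in(0,\omega)$,*
$$\lim_{n\to\infty} n\,(\pi_n-\pi_\infty)((\lambda,\omega])=\frac{|D_\lambda|-|\partial D_\lambda|}{4\pi}<0 .$$

**Remark.** One might hope that (2.1) holds with a remainder $o(n)$ uniformly in $\lambda\in(0,\omega)$. This is false, even in the ball (Proposition 7.1).

The next two results answer Questions 3 and 1 of [CV1, Section 9].

**Theorem 2.3.** *Let $0<\gamma_1\le\gamma_2\le\dots$ be the Dirichlet eigenvalues of the planar ellipse $E\cap\Omega^\perp$, and let $z_E=\max_{x\in E}x\cdot\Omega/\omega$. For each fixed $j$,*
$$\mu_j^n=\omega\Big(1-\frac{z_E^2\,\gamma_j}{2n^2}+o(n^{-2})\Big).$$

**Theorem 2.4.** *If $(E,\Omega)$ and $(\tilde E,\tilde\Omega)$ have the same measure $\pi_\infty$, then $\tilde E=rOE$ and $\tilde\Omega=O\Omega$ for some $r>0$ and some orthogonal map $O$.*

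## 3. Reduction to the sphere

Throughout, we put
$$l=n+1,\qquad\Lambda=l(l+1).$$
Let $\mathcal Y_m$ be the space of spherical harmonics of degree $m$, identified with homogeneous harmonic polynomials. The space $\mathcal S_m=\mathcal Y_m\oplus\mathcal Y_{m-2}\oplus\cdots$ consists of the restrictions to $S^2$ of all homogeneous polynomials of degree $m$. Let $\Pi_m$ be the orthogonal projector onto it.

We write $n_+$, $n_-$, $n_0$ for the indices of inertia of a Hermitian form. For a domain $D\subset S^2$, $N_D(\Lambda)$ is the number of Dirichlet eigenvalues of $D$ strictly below $\Lambda$.

### 3.1. Boundary values

**Lemma 3.1.** *The number $\nu_n(\lambda)$ is the index $n_-$ of the form $\int_{S^2}MF\cdot\bar F$, where $M=\lambda-i\Omega\wedge$, on the space*
$$\mathcal T_n=\{F\in\mathcal S_n^3\mid\eta\cdot F=0\}.$$

*Proof.* A polynomial field of degree at most $n-1$ is the sum of an element of $\mathcal V^0_{n-1}$ and a gradient [CV1, Section 2.2]. Hence the components of $v\in\mathcal W_n$ are orthogonal to all polynomials of lower degree.

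Let $g$ be a polynomial of degree $n$ with this property, pulled back to the unit ball. It has parity $(-1)^n$, and $y\cdot\nabla g-ng$ has degree less than $n$. The divergence theorem gives
$$\int_{S^2}|g|^2=\int_{|y|\le1}\operatorname{div}(y|g|^2)=(2n+3)\int_{|y|\le1}|g|^2 .$$
(Compare the ridge decomposition of [Pe].) So $v\mapsto F(\xi)=v(A^{-1/2}\xi)$ multiplies all scalar products between components by one constant, and it sends $\mathcal W_n$ into $\mathcal T_n$.

The map $F\mapsto\eta\cdot F$ from $\mathcal S_n^3$ to $\mathcal S_{n+1}$ is onto, so $\dim\mathcal T_n=n(n+2)=\dim\mathcal W_n$. Finally, $\langle(\lambda-P)v,v\rangle=\int_EMv\cdot\bar v$. ∎

### 3.2. A scalar version of the problem

**Lemma 3.2.** *Let $q$ be a real quadratic form of signature $(+,-,-)$, and let $D$ be a component of $\{q>0\}\cap S^2$. For $l\ge2$, the operator $T=\Pi_{l-2}\,q\,\Pi_{l-2}$ on $\mathcal S_{l-2}$ satisfies $n_+(T)=N_D(l(l+1))$.*

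*Proof.* The operator $\Delta_{S^2}+\Lambda$ is positive on $\mathcal S_{l-2}$ and vanishes on $\mathcal Y_l$. Therefore
$$f\longmapsto(\Delta_{S^2}+\Lambda)(qf)=(\Delta_{S^2}+\Lambda)Tf$$
is a diagonalisable endomorphism of $\mathcal S_{l-2}$, with the same numbers of positive and negative eigenvalues as $T$.

Let $f,g$ be eigenvectors, and let $\mu$ be the eigenvalue of $f$. The functions $qf$ and $qg$ vanish on $\partial D$, so
$$\int_D\Big(\Lambda\, qf\,\overline{qg}-\nabla(qf)\cdot\nabla\overline{(qg)}\Big)=\mu\int_Dq f\bar g .$$
The left-hand side is a Hermitian form. Distinct eigenspaces are thus orthogonal for it, and it is positive definite on those with $\mu>0$. By min-max, $n_+(T)\le N_D(\Lambda)$.

The same argument on the belt $\{q<0\}$ gives $n_-(T)\le N'$, where $N'$ counts the Dirichlet eigenvalues below $\Lambda$ of the belt in the parity $(-1)^l$. Dirichlet bracketing on $S^2$, in that parity, gives $N_D(\Lambda)+N'\le\dim\mathcal S_{l-2}$. If $T$ is invertible, all these inequalities must be equalities. In general, replace $q$ by $q-\varepsilon|\xi|^2$ and let $\varepsilon\downarrow0$. ∎

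### 3.3. An exact formula

Fix $0<\lambda<\omega$. A direct computation gives
$$K:=\lambda(\omega^2-\lambda^2)A^{1/2}M^{-1}A^{1/2}=Q+i\,\vec c\,\wedge,$$
where
$$Q=A^{1/2}(\Omega\Omega^t-\lambda^2)A^{1/2},\qquad \vec c=-\lambda\sqrt{\det A}\,A^{-1/2}\Omega .$$
The form $q(\xi)=Q\xi\cdot\xi$ has signature $(+,-,-)$, and $D=D_\lambda$ is a component of $\{q>0\}$. We will also need the inequality
$$\vec c\,\vec c^{\,t}-\operatorname{adj}Q=\lambda^2(\omega^2-\lambda^2)(\det A)\,A^{-1}>0 .\tag{3.1}$$

Let $L=-i\xi\wedge\nabla$ be the angular momentum, and let $J=\vec c\cdot L$ act on $\mathcal Y_l$.

Suppose that $T$ is invertible. A harmonic $Y\in\mathcal Y_l$ vanishing on $\partial D$ is of the form $qf$ with $Tf=0$, so it is zero. For $Y\in\mathcal Y_l$, we can choose $f\in\mathcal S_{l-2}$ such that $\Pi_{l-2}(qf+Q\xi\cdot\nabla Y)=0$. Hence there is a unique $\mathcal DY\in\mathcal Y_l$ with
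$$\mathcal DY=Q\xi\cdot\nabla Y\quad\text{on }\partial D .$$
We put $H=\mathcal D+J$.

**Proposition 3.3.** *Let $\mathcal G=\xi\mathcal S_{l-2}\oplus\nabla\mathcal Y_l\subset\mathcal S_n^3$. Then*
$$\nu_n(\lambda)=n_+(K|_{\mathcal G})-(l+1),\qquad |\nu_n(\lambda)-N_D(\Lambda)|\le l+1.\tag{3.2}$$
*If $T$ is invertible, then $H$ is Hermitian and*
$$n_+(K|_{\mathcal G})=N_D(\Lambda)+n_+(H).\tag{3.3}$$

*Proof.* For $Y\in\mathcal Y_l$, the components of $\xi Y-|\xi|^2\nabla Y/(2l+1)$ are harmonic of degree $l+1$. Hence $\Pi_n(\xi Y)=\nabla Y/(2l+1)$. The orthogonal complement of $\mathcal T_n$ in $\mathcal S_n^3$ is thus $\Pi_n(\eta\mathcal S_l)=A^{1/2}\mathcal G$, of dimension $\dim\mathcal S_l$.

The $M$-orthogonal of $\mathcal T_n$ is $M^{-1}\mathcal T_n^\perp$. The matrix $M$ has eigenvalues $\lambda$ and $\lambda\pm\omega$, of which exactly one is negative. Additivity of inertia gives
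$$n_-(M|_{\mathcal T_n})+(n_-+n_0)(K|_{\mathcal G})=\dim\mathcal S_n .$$
Since $\dim\mathcal S_l-\dim\mathcal S_n=l+1$, this is the first part of (3.2). On $\xi\mathcal S_{l-2}$, which has codimension $2l+1$ in $\mathcal G$, the form $K$ is that of $T$. Lemma 3.2 then gives the second part.

For $G=\xi f+\nabla Y$, we have $\xi\cdot KG=qf+Q\xi\cdot\nabla Y+JY$. So $G$ is $K$-orthogonal to $\xi\mathcal S_{l-2}$ exactly when $f$ is chosen as above, and then $\xi\cdot KG=HY$. For such a $G$,
$$\langle KG,G\rangle=\langle KG,\nabla Y\rangle=(2l+1)\langle KG,\xi Y\rangle=(2l+1)\langle HY,Y\rangle .$$
This proves (3.3). ∎

## 4. Separation of variables and the uniform estimate

### 4.1. Lamé harmonics

In principal axes, $q=\sum\xi_i^2/e_i$ with $e_1\le e_2<0<e_3$. We assume $e_1<e_2$ for now, and put $p(z)=\prod(z-e_i)$. The sphero-conal coordinates of the first octant are defined by
$$\xi_i^2=\frac{(s-e_i)(t-e_i)}{p'(e_i)},\qquad e_1\le t\le e_2\le s\le e_3 .$$
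Then $q=st/(e_1e_2e_3)$, and $D$ is given by $s<0$. Put
$$u=\int_{e_2}^s\frac{dz}{2\sqrt{|p|}}\in[0,u_1],\qquad v=\int_{e_1}^t\frac{dz}{2\sqrt{|p|}}\in[0,v_1],$$
and let $u_0$ be the value of $u$ at $s=0$. The metric is $(s-t)(du^2+dv^2)$, and $(\Delta_{S^2}+\Lambda)UV=0$ separates into
$$U''+\Lambda(s-h)U=0,\qquad V''+\Lambda(h-t)V=0 .$$

Let $\sigma\in\{0,1\}^3$ record the parities in $\xi_1,\xi_2,\xi_3$, subject to $|\sigma|:=\sigma_1+\sigma_2+\sigma_3\equiv l \pmod 2$. There are four such classes, labelled by $(\sigma_1,\sigma_2)$. The value $0$ stands for a Neumann condition and $1$ for a Dirichlet condition. We impose $\sigma_1$ at $v=0$, $\sigma_2$ at $v=v_1$ and at $u=0$, and $\sigma_3$ at $u=u_1$. Let $h_{0,\sigma}<h_{1,\sigma}<\dots$ be the eigenvalues $h$ of the problem for $V$.

We use the following classical facts [WW, Chapter XXIII; PW].

- The space $\mathcal Y_l$ has a real orthonormal basis $Y_{k,\sigma}=UV$, with $0\le k\le(l-|\sigma|)/2$ and $h=h_{k,\sigma}$.
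- The factor $V$ has $k$ zeros in $(0,v_1)$, and $U$ has $(l-|\sigma|)/2-k$ zeros in $(0,u_1)$.
- The operator $\hat h=\Lambda^{-1}\sum e_iL_i^2$ satisfies $\hat hY_{k,\sigma}=h_{k,\sigma}Y_{k,\sigma}$.

On $\partial D$, we have $Q\xi\cdot\nabla=-\gamma\,\partial_u$ with $\gamma=(e_1e_2e_3)^{-1/2}$. Hence $\mathcal D$ is diagonal in this basis:
$$\mathcal DY_{k,\sigma}=-\gamma\,\frac{U'(u_0)}{U(u_0)}\,Y_{k,\sigma}.\tag{4.1}$$

We introduce the actions
$$I(h)=\frac2\pi\int_0^{v_1}\sqrt{(h-t)_+}\,dv,\quad \alpha(h)=\frac1\pi\int_0^{u_0}\sqrt{(s-h)_+}\,du,\quad\Phi(h)=\int_{u_0}^{u_1}\sqrt{(s-h)_+}\,du .$$
Integrating $\sqrt{(z-h)/p(z)}$ on a large circle gives
$$\tfrac12I+\alpha+\Phi/\pi=\tfrac12\qquad(e_1\le h\le e_3).\tag{4.2}$$
From the metric and the identity $\int_t^s\sqrt{(s-h)/(h-t)}\,dh=\frac\pi2(s-t)$, we get
$$|\partial D|=2\pi I(0),\qquad |D|=8\pi\int\alpha\,dI .\tag{4.3}$$

### 4.2. The proof of the bound in Theorem 2.2

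In each parity class, the form $\int_D(|\nabla y|^2-\Lambda|y|^2)$ is a tensor sum of two one-dimensional forms on $[0,u_0]\times[0,v_1]$. Sturm's theorem gives
$$N_D(\Lambda)=\sum_{k,\sigma}Z_{k,\sigma}.\tag{4.4}$$
Here $Z_{k,\sigma}$ is the number of zeros in $(0,u_0)$ of the solution $U$ with $h=h_{k,\sigma}$ that satisfies the condition at $u=0$. It vanishes if $h_{k,\sigma}\ge0$.

By Lemma A.1(i), we have, with absolute constants,
$$\sqrt\Lambda\,I(h_{k,\sigma})=2k+O(1),\qquad Z_{k,\sigma}=\sqrt\Lambda\,\alpha(h_{k,\sigma})+O(1).\tag{4.5}$$
By (4.2), $I(0)\le1$, and $\alpha$ decreases from at most $1/2$ to $0$. So only $O(l)$ terms occur in (4.4), and comparison of the sum with an integral yields
$$N_D(\Lambda)=2\Lambda\int\alpha\,dI+O(l)=\frac{|D|}{4\pi}\Lambda+O(l).$$

The constant is absolute. By domain monotonicity, the estimate therefore extends to $e_1=e_2$. With (3.2), we obtain $\big|\nu_n(\lambda)-d_n|D_\lambda|/4\pi\big|\le Cn$ for $0<\lambda<\omega$. Symmetry and one-sided limits give the bound for all intervals.

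The second part of Theorem 2.2 will follow from Theorem 2.1, because $(n+\frac32)^2=d_n+n+\frac94$. The limit is negative by the spherical isoperimetric inequality: $|\partial D|^2\ge|D|(4\pi-|D|)>|D|^2$.

## 5. The matrix $H$ in the Lamé basis

In Sections 5 and 6, $l$ is large and constants may depend on $Q$ and $\vec c$. We write $X\lesssim Y$, or $X=\tilde O(Y)$, if $|X|\le C'Y(\log l)^C$ with $C$ absolute. We write $X\approx Y$ if $X\lesssim Y\lesssim X$. The symbol $c_0$ denotes various positive constants.

We may assume that $T$ is invertible. Indeed, replacing $Q$ by $Q-\varepsilon$, with $\varepsilon>0$ small enough depending on $l$, makes $T$ invertible and leaves $n_+(K|_{\mathcal G})$ unchanged. The proofs use only (3.3) and the positivity in (3.1), and their constants are uniform for small $\varepsilon$.

The case $e_1=e_2$ is treated in Section 5.4.

### 5.1. The rotation number

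Put $w(z)=|p(z)(z-h)|^{-1/2}$. By differentiation and (4.2),
$$2\pi I'(h)=\int_{e_1}^{e_2}w\quad(h>e_2),\qquad 2\pi I'(h)=\int_{e_2}^{e_3}w\quad(h<e_2).$$
Hence
$$c_0\le I'(h)\le C\log(2+|h-e_2|^{-1}).\tag{5.1}$$
For $h<0$, we define
$$\rho(h)=\frac1{2\pi I'(h)}\int_0^{e_3}w\ \in(0,1),\qquad\text{so that}\qquad\frac{d\Phi}{dI}=-\frac\pi2\rho,\quad\frac{d\alpha}{dI}=\frac{\rho-1}2 .$$
Let $\delta(h)$ be the distance from $h$ to $\{e_1,e_2,0\}$.

**Lemma 5.1.** *The function $\rho$ is monotone on $(e_1,e_2)$ and on $(e_2,0)$. Where $\delta(h)\ge l^{-1}$,*
$$|d\rho/dI|\approx|h|^{-1/2}+|h-e_2|^{-1}.$$

*Proof.* We write $\langle\cdot\rangle_{\mathcal I}$ for the mean over $\mathcal I$ with weight $w$. Since $\int_0^{e_3}w$ is comparable to $1$, (5.1) gives $\rho\approx1$. For $h>e_2$,
$$\frac{2\rho'}{\rho}=\Big\langle\frac1{z-h}\Big\rangle_{[0,e_3]}+\Big\langle\frac1{h-z}\Big\rangle_{[e_1,e_2]} .$$
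Both terms are positive. They are $\approx|h|^{-1/2}$ and $\approx|h-e_2|^{-1}$ respectively. For $h<e_2$,
$$\frac{2\rho'}\rho=-(1-\rho)\Big(\Big\langle\frac1{z-h}\Big\rangle_{[e_2,0]}-\Big\langle\frac1{z-h}\Big\rangle_{[0,e_3]}\Big).$$
Here $1-\rho\ge c_0$. The difference of the means is positive and continuous on $[e_1,e_2)$, and it is $\approx|h-e_2|^{-1}$. ∎

### 5.2. The phases

Define $h_k$ by $\sqrt\Lambda\,I(h_k)=2k+1$. By (4.5) and (5.1), $h_{k,\sigma}=h_k+O(1/l)$. We call $k$ *good* if $h_k<0$ and $\delta(h_k)\ge l^{-1/3}$. By (5.1), all but $\tilde O(l^{2/3})$ of the indices with $h_{k,\sigma}<l^{-1/3}$ are good.

For good $k$, we follow the Prüfer angle of $U$ (Appendix A) backwards from $u_1$, where it equals $\frac\pi2(1-\sigma_3)$. Let $\theta_{k,\sigma}$ be its value at $u_0$. Then $U$ has $\lfloor\theta_{k,\sigma}/\pi\rfloor$ zeros in $(u_0,u_1)$, and (4.1) becomes
$$\mathcal DY_{k,\sigma}=\Gamma_{k,\sigma}\cot\theta_{k,\sigma}\;Y_{k,\sigma},\qquad\Gamma_{k,\sigma}=\gamma\sqrt{\Lambda|h_{k,\sigma}|}.\tag{5.2}$$

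**Lemma 5.2.** *Let $k$ be good, or within distance $2$ of a good index, and put $\delta=\delta(h_k)$. Up to errors $O(\delta^{-3/2}/l)$,*
$$\sqrt\Lambda\,I(h_{k,\sigma})=2k+\beta_\sigma,\qquad\theta_{k,\sigma}=\sqrt\Lambda\,\Phi(h_{k,\sigma})+\tfrac\pi2(1-\sigma_3).$$
*Here $\beta_\sigma=\sigma_1+\sigma_2$ if $h_k>e_2$, and $\beta_\sigma=\sigma_1+\frac12$ if $h_k<e_2$.*

*Proof.* We apply Lemma A.1(ii) on intervals without turning points. The second formula is that lemma on $[u_0,u_1]$.

If $h_k>e_2$, the angle of $V$ increases by $\frac\pi2(2k+\sigma_1+\sigma_2)$ on $[0,v_1]$, and the integral of $\sqrt{\Lambda(h-t)}$ is $\frac\pi2\sqrt\Lambda\,I$.

If $h_k<e_2$, the angle of $U$ increases by $\frac\pi2(l-2k-\sigma_1)$ on $[0,u_1]$. By (4.2), the integral of $\sqrt{\Lambda(s-h)}$ is $\frac\pi2\sqrt\Lambda(1-I)$. We conclude with $\sqrt\Lambda=l+\frac12+O(1/l)$. ∎

### 5.3. The matrix of $J$

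Let $J_{k\sigma,k'\sigma'}$ be the entries of $J$ in the Lamé basis, and put $R=\lceil(\log l)^3\rceil$.

**Lemma 5.3.**

*(a) If $|k-k'|>R$, then $J_{k\sigma,k'\sigma'}=O(l^{-10})$.*

*(b) Let $\mathcal B$ consist of $O(l^{1/3})$ consecutive good indices, and let $\delta_*$ be the distance from the corresponding $h_k$ to $\{e_1,e_2,e_3\}$. After multiplying the $Y_{k,\sigma}$ by suitable unimodular numbers, we have, within $\mathcal B$,*
$$|J_{k+1\,\sigma,\,k'+1\,\sigma'}-J_{k\sigma,k'\sigma'}|\lesssim\delta_*^{-2}.$$

*Proof.* (a) The commutator with $\Lambda\hat h$ is a derivation that sends each $L_i$ to a combination of two quadratic monomials in the $L_j$. Also $\|L_i\|=l$. The $N$-th iterated commutator of $J$ therefore has norm at most $C^{N+1}N!\,l^{N+1}$. Optimising in $N$ gives
$$|J_{k\sigma,k'\sigma'}|\le Cl\exp\big(-c_0l\,|h_{k,\sigma}-h_{k',\sigma'}|\big).$$
If $|k-k'|>R$, then (4.5) and (5.1) give $l|h_{k,\sigma}-h_{k',\sigma'}|\ge c_0(\log l)^2$.

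(b) We construct an approximate shift operator by quantising an angle variable.

*The symbol.* Let $\mathfrak h(x)=\sum e_ix_i^2$ on $S^2$, and let $X$ be the vector field $\dot x=(e_1x_1,e_2x_2,e_3x_3)\wedge x$. It preserves $\mathfrak h$ and is invariant under the half-turns about the three axes. Let $\tau(x)$ be the time elapsed since the trajectory of $x$ last crossed $\{x_2=0\}$.

On a level $\mathfrak h=h>e_2$, the angle $\psi=\arg(\sqrt{e_3-e_1}\,x_1+i\sqrt{e_3-e_2}\,x_2)$ satisfies
$$\dot\psi^2=\mathcal R:=(h-e_1)(e_3-e_2)\cos^2\psi+(h-e_2)(e_3-e_1)\sin^2\psi .$$
The time between two crossings is
$$\int_0^\pi\mathcal R^{-1/2}d\psi=\int_{e_1}^{e_2}w=2\pi I'(h).$$
To see this, substitute $z=e_1\cos^2\phi+e_2\sin^2\phi$ with $\tan\phi=\sqrt{(e_3-e_1)/(e_3-e_2)}\tan\psi$. For $h<e_2$, the same holds with the indices $1$ and $3$ exchanged.

Choose a cut-off $\chi$, equal to $1$ within $\delta_*/4$ of the $h_k$ with $k\in\mathcal B$, supported within $\delta_*/2$ of them, and with $\chi^{(j)}=O(\delta_*^{-j})$. The function
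$$f=\chi(\mathfrak h)\exp\big(i\tau/I'(\mathfrak h)\big)$$
is smooth and invariant under the half-turns, and $Xf=if/I'(\mathfrak h)$.

We have $\mathcal R\ge c_0|h-e_2|$, and $\mathcal R$ is affine in $h$. So each of the first two derivatives of $\int\mathcal R^{-1/2}d\psi$ in $(h,\psi)$ costs at most a factor $C/\delta_*$. The angle $\psi$ degenerates only as $h\to e_1$, where $\nabla^j\psi=O(\delta_*^{-j/2})$ and $\mathcal R$ is bounded below. Hence $\|f\|_{C^j}\lesssim\delta_*^{-j}$ for $j\le2$. Likewise, the $j$-th derivative of $1/I'$ is $\lesssim\delta_*^{-j}$ on the support of $\chi$.

*The operator.* Let $S=\mathrm{Op}(f)$, as in Appendix C. It commutes with the half-turns, so it preserves each class $\sigma$. Take $Y=Y_{k,\sigma}$ with $k\in\mathcal B$, and put $h=h_{k,\sigma}$.

We apply (C.2) to the two symbols $(1/I'(\mathfrak h)-1/I'(h))f$ and $|f|^2-1$. Both have the form $(\mathfrak h-h)g$ with $\|g\|_{C^1}\lesssim\delta_*^{-2}$. Together with (C.1) and (C.3), this gives
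$$\|(\hat h-h^*)SY\|\lesssim\delta_*^{-2}l^{-2},\qquad\|S^*SY-Y\|\lesssim\delta_*^{-2}l^{-1},\qquad h^*:=h+\frac2{lI'(h)} .$$

By Lemma 5.2, $\sqrt\Lambda\,I(h^*)=2(k+1)+\beta_\sigma+o(1)$. So every $h_{k',\sigma}$ with $k'\ne k+1$ is at distance $\gtrsim1/l$ from $h^*$. Choosing the phases of the basis vectors one after the other, we obtain
$$SY_{k,\sigma}=Y_{k+1,\sigma}+\tilde O(\delta_*^{-2}/l).$$
Finally, $\|J\|=O(l)$ and $\|[J,S]\|=\|\mathrm{Op}(\vec c\cdot Lf)\|\lesssim\delta_*^{-1}$. Hence
$$\langle JY_{k'+1,\sigma'},Y_{k+1,\sigma}\rangle=\langle JY_{k',\sigma'},S^*SY_{k,\sigma}\rangle+\tilde O(\delta_*^{-2})=\langle JY_{k',\sigma'},Y_{k,\sigma}\rangle+\tilde O(\delta_*^{-2}).\qquad∎$$

### 5.4. Circular cones

If $e_1=e_2$, then $v$ is proportional to the longitude $\varphi$ and $u$ ranges over a half-line. The $Y_{k,\sigma}$ are the normalised functions $P_l^m(\xi_3)\cos m\varphi$ and $P_l^m(\xi_3)\sin m\varphi$, with $m=2k+\sigma_1+\sigma_2$. Formulas (4.1)–(4.5) remain valid, with
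$$I(h)=\sqrt{(h-e_2)/(e_3-e_2)},\qquad\sqrt\Lambda\,I(h_{k,\sigma})=m.$$

In this case we put $\delta(h)=|h|$ and $\delta_*=1$, and we also require good indices to satisfy $k\ge1$. Lemma 5.2 is unchanged.

In the proof of Lemma 5.1, the mean over $[e_1,e_2]$ becomes $1/(h-e_2)$, and $\rho/I'$ is comparable to $h-e_2$. So $\rho$ is monotone and $|d\rho/dI|\approx|h|^{-1/2}$. The term $|h-e_2|^{-1}$ is to be omitted below.

The operator $J$ changes $m$ by at most one. Its entries are $m$ or $\sqrt{\Lambda-m(m\pm1)}$, multiplied by constants that depend only on $\sigma$, $\sigma'$ and $k-k'$. For good indices, $m\le I(0)\sqrt\Lambda$ with $I(0)<1$, so Lemma 5.3 is immediate.

## 6. The proof of Theorem 2.1

### 6.1. Dissection into blocks

We split the good indices into $O(\log l)$ ranges of consecutive integers. In each range, $h_k-e_2$ keeps its sign and $\delta=\delta(h_k)$ varies by a factor of at most $2$. A range has $\lesssim l\delta$ elements. By Lemma 5.1, the sequence $\rho(h_k)$ is monotone on it, with steps $\approx\kappa$, where
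$$\kappa=l^{-1}\big(|h|^{-1/2}+|h-e_2|^{-1}\big)$$
is evaluated at one point of the range. We put $b_0=\lceil\kappa^{-1/3}\rceil=O(l^{1/3})$.

Let $k_0$ be the first index of the range. Dirichlet's theorem gives a reduced fraction $a/b$ such that
$$1\le b\le b_0,\qquad|\rho(h_{k_0})-a/b|\le1/(bb_0).$$
We form the block $\mathcal B=\{k_0,\dots,k_0+b-1\}$ and start again from $k_0+b$. At most $b_0$ indices are left over at the end of the range.

The blocks with a given fraction $a/b$ start in an interval of length $\lesssim1/(bb_0\kappa)$, at points at least $b$ apart. The number of blocks in the range is therefore
$$\lesssim\sum_{b\le b_0}\ \sum_{a=0}^b\Big(1+\frac1{b^2b_0\kappa}\Big)\lesssim b_0^2+\frac1{b_0\kappa}\lesssim l^{2/3}.\tag{6.1}$$

Fix a block. By Lemma 5.2 and Taylor's formula, for $0\le j<b$,
$$\theta_{k_0+j,\sigma}=\theta_{k_0,\sigma}-\pi\frac{aj}b+\tilde O\Big(\frac1{b_0}+b_0^2\kappa+\frac{\delta^{-3/2}}l\Big).$$
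Let $H_{\mathcal B}$ and $J_{\mathcal B}$ be the compressions of $H$ and $J$ to the $4b$ basis vectors of the block. With $\Gamma=\mathrm{diag}(\Gamma_{k,\sigma})$ and $\Theta=\mathrm{diag}(\theta_{k,\sigma})$, formula (5.2) gives
$$H_{\mathcal B}\mp1=\Gamma^{1/2}(\cot\Theta+B)\Gamma^{1/2},\qquad B=\Gamma^{-1/2}(J_{\mathcal B}\mp1)\Gamma^{-1/2}.$$

We now approximate $B$ by a block circulant matrix, in four steps.

1. We drop the term $\mp1$. This changes $B$ by $O(|h|^{-1/2}/l)$ in norm.
2. We replace $\Gamma$ by one of its entries. This costs $O(b|h|^{-3/2}/l)$ in norm.
3. Using Lemma 5.3, we replace $J_{\mathcal B}$ by a Hermitian block Toeplitz matrix of bandwidth $R$. This costs $\tilde O(b\,\delta_*^{-2}|h|^{-1/2}/l)$ in norm.
4. We close up the band cyclically. This is a perturbation of rank $O(R)$. If $b\le2R$, the whole matrix already has rank $O(R)$.

At most one of $\delta_*$ and $|h|$ is small, so the three norm errors are $\lesssim b\delta^{-2}/l$. Lemma B.1 thus applies with
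$$r=O(R),\qquad\varepsilon\lesssim b_0^{-1}+b_0\delta^{-2}/l .$$
Its error term is $\tilde O(1+bb_0\delta^{-2}/l)$. By (6.1), the sum of these errors over a range is
$$\lesssim l^{2/3}+(l\delta)\,b_0\,\delta^{-2}/l\lesssim l^{2/3}.$$

In the real Lamé basis, $J$ is purely imaginary. Hence $\Gamma^{-1/2}J_{\mathcal B}\Gamma^{-1/2}$ has a symmetric spectrum, and
$$\operatorname{Tr}\operatorname{arccot}B=2\pi b+O(b\delta^{-1/2}/l).$$
Writing $\{\cdot\}$ for the fractional part, we conclude that
$$\sum_{k\text{ good},\ \sigma}\Big(\Big\{\frac{\theta_{k,\sigma}}\pi\Big\}-\frac12\Big)=\tilde O(l^{2/3}),\qquad\sum_{\mathcal B}\big|n_\pm(H_{\mathcal B}\mp1)-2b\big|\lesssim l^{2/3}.\tag{6.2}$$

### 6.2. The Dirichlet count

We regard $\alpha$ as a function $\tilde\alpha$ of $I$. By Lemma 5.1, $\tilde\alpha'$ has bounded variation. For good $k$,
$$Z_{k,\sigma}=\tfrac12(l-|\sigma|)-k-\lfloor\theta_{k,\sigma}/\pi\rfloor .$$
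Lemma 5.2 and (4.2) turn this into
$$Z_{k,\sigma}=\sqrt\Lambda\,\tilde\alpha\Big(\frac{2k+\beta_\sigma}{\sqrt\Lambda}\Big)+\frac{\beta_\sigma-\sigma_1-\sigma_2}2-\frac34+\Big\{\frac{\theta_{k,\sigma}}\pi\Big\}+O(\delta^{-3/2}/l).$$

Over the four classes, both $\beta_\sigma$ and $\sigma_1+\sigma_2$ have mean $1$. So the second term sums to zero. By the midpoint rule, the first term sums to $2\Lambda\int\tilde\alpha$ over the interval $[2k,2k+2]/\sqrt\Lambda$, with an error bounded by a constant times the oscillation of $\tilde\alpha'$ on that interval.

Each of the other $\tilde O(l^{2/3})$ indices contributes the same integral up to $O(1)$, by (4.5). There are $\frac12\sqrt\Lambda\,I(0)+\tilde O(l^{2/3})$ good indices $k$. By (6.2) and (4.3),
$$N_D(\Lambda)=2\Lambda\int\alpha\,dI-\frac{\sqrt\Lambda}2I(0)+\tilde O(l^{2/3})=\frac{|D|}{4\pi}\Lambda-\frac{|\partial D|}{4\pi}\sqrt\Lambda+\tilde O(l^{2/3}).\tag{6.3}$$

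### 6.3. The evanescent modes

Let $\mathcal Z$ be spanned by the $Y_{k,\sigma}$ with $h=h_{k,\sigma}\ge0$. For such a harmonic, $U''=\Lambda(h-s)U$ with $h-s\ge0$ for $u\le u_0$. Hence $y=U'/U$ is non-negative there.

On $[u_0-l^{-1/2},u_0]$, we have $y'\le k_1^2-y^2$ with $k_1^2=\Lambda h+O(l^{3/2})$. Thus
$$y(u_0)\le k_1\coth(k_1l^{-1/2})\le k_1+l^{1/2}.$$
By (4.1), it follows that, on $\mathcal Z$,
$$\mathcal D^2\le\gamma^2\Lambda\hat h+O(l^{3/2})=\sum_i(\operatorname{adj}Q)_{ii}L_i^2+O(l^{3/2}).$$
On the other hand, (3.1) gives $J^2-\sum_i(\operatorname{adj}Q)_{ii}L_i^2\ge c_0\Lambda$. Since $\|J\|=O(l)$, we obtain
$$\|JY\|-\|\mathcal DY\|\ge c_0l\,\|Y\|\qquad(Y\in\mathcal Z).$$

Let $J_{\mathcal Z}$ be the compression of $J$ to $\mathcal Z$. By Lemma 5.3(a), $\|JY-J_{\mathcal Z}Y\|\le\|Y\|$ on a subspace of $\mathcal Z$ of codimension $O(R)$. Consequently, for every $\tau\in[0,1]$, the matrix $J_{\mathcal Z}+\tau\mathcal D$ has only $O(R)$ eigenvalues in $(-c_0l/2,c_0l/2)$.

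Its eigenvalues move with speed $O(l)$ in $\tau$. Cutting $[0,1]$ into a bounded number of short steps, we see that only $O(R)$ of them change sign. At $\tau=0$, the spectrum is symmetric. Hence
$$n_\pm(H_{\mathcal Z}\mp1)=\tfrac12\dim\mathcal Z+O(R).\tag{6.4}$$

### 6.4. End of the proof

We remove the first and the last $R$ indices of each block. What remains of the blocks, together with $\mathcal Z$, spans a subspace of $\mathcal Y_l$ of codimension $\lesssim l^{2/3}$, by (6.1).

On this subspace, $H$ differs from $\bigoplus H_{\mathcal B}\oplus H_{\mathcal Z}$ by a matrix of norm less than $1$, by Lemma 5.3(a). So (6.2), (6.4) and min-max give $n_\pm(H)\ge l-\tilde O(l^{2/3})$ for both signs. Since $H$ has size $2l+1$,
$$n_+(H)=l+\tilde O(l^{2/3}).$$
Proposition 3.3 now gives $\nu_n(\lambda)=N_D(\Lambda)+\tilde O(l^{2/3})$. We conclude with (6.3) and $\Lambda=(n+\frac32)^2-\frac14$. ∎

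## 7. The edges and the centre of the spectrum

From now on, we normalise $\omega=1$.

### 7.1. The proof of Theorem 2.3

Let $\mathbf e_+$, $\mathbf e_0=\Omega$ and $\mathbf e_-=\bar{\mathbf e}_+$ be unit eigenvectors of $i\Omega\wedge$, with eigenvalues $1$, $0$ and $-1$. Put $\eta_0=\eta\cdot\Omega$ and $\zeta=\eta\cdot\mathbf e_+$. Then $2|\zeta|^2=|\eta_\perp|^2$, where $\eta_\perp$ is the projection of $\eta$ on $\Omega^\perp$. In this basis, a field $F\in\mathcal T_n$ satisfies
$$\zeta F_++\eta_0F_0+\bar\zeta F_-=0,\qquad MF\cdot\bar F=-(1-\lambda)|F_+|^2+\lambda|F_0|^2+(1+\lambda)|F_-|^2 .$$

*Lower bound.* For $g\in\mathcal S_{n-1}$, the field $F=g(\eta_0\mathbf e_+-\zeta\mathbf e_0)$ belongs to $\mathcal T_n$. It satisfies
$$MF\cdot\bar F=-q_1|g|^2,\qquad q_1=(1-\lambda)\eta_0^2-\lambda|\zeta|^2 .$$

*Upper bound.* Put $\mathcal N=\eta_0^2/\lambda+|\zeta|^2/(1+\lambda)$. For any $F\in\mathcal T_n$, the Cauchy–Schwarz inequality gives
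$$MF\cdot\bar F\ge\big(|\zeta|^2/\mathcal N-(1-\lambda)\big)|F_+|^2 .$$
Fix $\varepsilon>0$. By the Stone–Weierstrass theorem, there is a real $g_0\in\mathcal S_m$, with $m$ even and independent of $\lambda$, such that $|g_0^2\mathcal N-1|\le\varepsilon$ on $S^2$ for all $\lambda$ near $1$. Then
$$MF\cdot\bar F\ge-q_2|g_0F_+|^2,\qquad q_2=\frac{(1-\lambda)\mathcal N}{1-\varepsilon}-\frac{|\zeta|^2}{1+\varepsilon}.$$

Let $D_i$ be a component of $\{q_i>0\}$. Lemmas 3.1 and 3.2 yield
$$N_{D_1}\big((n+1)(n+2)\big)\le\nu_n(\lambda)\le N_{D_2}\big((n+m+2)(n+m+3)\big).$$

Take $\lambda=1-x/(2n^2)$ with $x>0$ fixed. Both domains then have the form $|\eta_\perp|^2<x(1+O(\varepsilon))\eta_0^2/n^2$. They shrink to the point $\xi_0=A^{-1/2}\Omega/z_E$, at which $\eta_0=1/z_E$. Dilated by $n$ in the tangent plane, they converge, up to a factor $1+O(\varepsilon)$, to the ellipse
$$\{y\in\xi_0^\perp\mid|\mathcal Cy|^2<x\},\qquad\mathcal Cy=z_E\,(A^{1/2}y)_\perp .$$

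The adjoint of $\mathcal C$ is the map $z_EA^{1/2}:\Omega^\perp\to\xi_0^\perp$, and it has the same singular values. So this ellipse is congruent to $(\sqrt x/z_E)(E\cap\Omega^\perp)$. Letting $n\to\infty$ and then $\varepsilon\to0$, we find
$$\nu_n\big(1-x/(2n^2)\big)\longrightarrow\#\{j\mid z_E^2\gamma_j<x\}$$
whenever $x$ is not one of the numbers $z_E^2\gamma_j$. This is the theorem. ∎

### 7.2. Failure of uniformity near zero

**Proposition 7.1.** *In the ball, let $\lambda=x/l$ with $0<x<1$ fixed, and let $\beta_x$ solve $\beta_x=x\cos\beta_x$. Then $\nu_n(\lambda)$ exceeds the two main terms of (2.1) by*
$$\tfrac l2(x-\sin\beta_x)+o(l),\qquad\text{and}\quad x-\sin\beta_x>0 .$$

*Proof.* Take $\Omega=(0,0,1)$. On $P_l^m(\xi_3)e^{im\varphi}$, the matrix $H$ acts by
$$H_m=\lambda\big((1-\lambda^2)(P_l^m)'(\lambda)/P_l^m(\lambda)-m\big).$$
Write $m=l\sin\beta$ with $|\beta|\le\pi/2$. By Legendre's equation, a suitable multiple of $P_l^m(y/l)$ differs by $o(1)$ in $C^1([0,1])$, uniformly in $m$, from $\cos(y\cos\beta)$ if $l-m$ is even, and from $\sin(y\cos\beta)/\cos\beta$ if $l-m$ is odd.

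In particular, no $P_l^m$ vanishes in $(0,\lambda]$. So $T$ is invertible and
$$N_D(\Lambda)=\sum_m\lfloor(l-|m|)/2\rfloor=l(l-1)/2 .$$

For odd $l-m$, we get $H_m/x=\cos\beta\cot(x\cos\beta)-\sin\beta+o(1)$, which is positive because $x<1$. For even $l-m$, we get $H_m/x=-\cos\beta\tan(x\cos\beta)-\sin\beta+o(1)$, whose main term is negative exactly when $\beta>-\beta_x$.

Hence $n_-(H)=\frac l2(1+\sin\beta_x)+o(l)$ and $n_0(H)=o(l)$. Proposition 3.3 gives
$$\nu_n(\lambda)=\tfrac12l^2-\tfrac l2\sin\beta_x+o(l).$$
The main terms of (2.1) equal $\frac12l^2-\frac12xl+O(1)$. ∎

## 8. The proof of Theorem 2.4

The support of $\pi_\infty$ determines $\omega$, which we again take equal to $1$. If $\mathbf g$ is a standard Gaussian vector, then $2\pi_\infty((\lambda,1])=\mathbb P(q(\mathbf g)>0)$. We use Craig's formula [Cr],
$$\mathbb P(\mathbf g_3^2>a)=\frac1\pi\int_1^\infty\frac{e^{-az/2}\,dz}{z\sqrt{z-1}} .$$
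Integrating over the other two principal coordinates gives
$$2\pi_\infty((\lambda,1])=\frac1\pi\int_{e_3}^\infty\frac{dz}{z\sqrt{-\det(1-zQ)}} .$$

In the principal axes of $E$, put
$$\Delta(w)=\prod_i(1+A_iw),\qquad G(w)=\sum_i\frac{\Omega_i^2A_iw}{1+A_iw}.$$
The function $G$ increases from $0$ to $1$ on $(0,\infty)$. With $w=\lambda^2z$, we have $\det(1-zQ)=\Delta(w)(1-G(w)/\lambda^2)$. Therefore
$$2\pi_\infty((\lambda,1])=\frac\lambda\pi\int_{w>0,\ G(w)>\lambda^2}\frac{dw}{w\sqrt{\Delta(w)}\sqrt{G(w)-\lambda^2}} .$$
This is an Abel transform. By Abel inversion, $\pi_\infty$ determines $y=w^2\Delta\,G'^2$ as a function of $G\in(0,1)$.

We claim that the rational functions $G$ and $y$ generate the field $\mathbb C(w)$. By Lüroth's theorem, they generate $\mathbb C(\varrho)$ for some rational function $\varrho$. The quadratic differential
$$\frac{dG^2}y=\frac{dw^2}{w^2\Delta(w)}$$
is then a pull-back by $\varrho$. Under pull-back, a point of order $m$ gives points of order $j(m+2)-2$, where $j$ is the local degree. So the set of double poles is a union of fibres of $\varrho$.

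Every point of the fibre through $0$ is thus both a double pole and a zero of $G$. A double pole other than $0$ must be $-1/A_i$, with $A_i$ a double eigenvalue of $A$. There $G$ has a pole, unless $\Omega$ lies on the third axis, in which case $0$ is the only zero of $G$. So the fibre is $\{0\}$. Since $G'(0)\neq0$, $\varrho$ has degree one, which proves the claim.

Suppose now that two pairs have the same measure. The map $\phi=\tilde G^{-1}\circ G$ is an increasing bijection of $(0,\infty)$, with $\tilde G\circ\phi=G$ and $\tilde y\circ\phi=y$. By the claim, $\phi$ and $\phi^{-1}$ are rational. Hence $\phi(w)=\kappa w$ for some $\kappa>0$.

It follows that $\tilde\Delta(\kappa w)=\Delta(w)$ and $\tilde G(\kappa w)=G(w)$. The first identity says that $\kappa\tilde A$ and $A$ have the same eigenvalues. The second says that $\tilde\Omega$ and $\Omega$ have projections of the same length on corresponding eigenspaces. ∎

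## 9. Perspectives

The following questions are not settled here.

1. What is the true size of the remainder in (2.1)? We do not claim that $2/3$ is optimal. For the Laplacian in a disc, this exponent has been lowered by exponential sums [GMWW].
2. What replaces Proposition 7.1 in a general ellipsoid, for frequencies of order $1/n$?
3. Does each non-zero eigenvalue of $P$ have finite multiplicity, as asked in [CV1]?

## Appendix A. Counting zeros

For a non-zero real solution of $y''+Wy=0$ with $W>0$, the Prüfer angle is defined by $\tan\theta=\sqrt W\,y/y'$. It satisfies
$$\theta'=\sqrt W\Big(1+\frac r4\sin2\theta\Big),\qquad r=W'/W^{3/2}.$$

**Lemma A.1.** *Let $W=\Lambda(s(u)-h)$ or $W=\Lambda(h-t(v))$, on any subinterval of its domain.*

*(i) The number of zeros of $y$ is $\frac1\pi\int\sqrt{W_+}+O(1)$, with an absolute constant.*

*(ii) If $W\ge\Lambda\delta$, then $\theta$ increases by $\int\sqrt W+O(\delta^{-3/2}/l)$, with a constant depending only on $e_3-e_1$.*

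*Proof.* The function $W$ is monotone, and $y$ has at most one zero where $W\le0$. Let $W_i$ be the value of $W$ when $s$, or $t$, is set equal to $e_i$. Where $W>0$,
$$r^2=\frac4\Lambda\prod_{i=1}^3|1-W_i/W|,\qquad W\le\max_iW_i .$$
So $\{W>0\}$ splits into a bounded number of pieces, on each of which $r$ is monotone and either $|r|\le1$ or $|r|\ge1$.

On any piece, the increase of $\theta-\int\sqrt W$ equals
$$\int\frac r4\sin2\theta\;d\theta-\int\frac{r^2}{16}\sin^22\theta\,\sqrt W=O\Big(\sup|r|+\int|r|\frac{|dW|}W\Big).\tag{A.1}$$
Since $|W'|\le C\Lambda$, this proves (ii).

For (i), we use (A.1) on the pieces where $|r|\le1$. On the other pieces, $\int\sqrt W=\int|r|^{-1}|dW|/W$, and $y$ has at most $1+\frac2\pi\int\sqrt W$ zeros. Indeed, $\theta'\le\sqrt W$ during one of the two quarter-turns between consecutive zeros. (This is the argument of Calogero and Cohn.)

It remains to bound
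$$\int\min(|r|,|r|^{-1})\,\frac{|dW|}W .$$
The three ranges $|W_i|/2\le W\le2|W_i|$ contribute at most $3\log4$. On each remaining interval, every factor $|1-W_i/W|$ is comparable either to $1$ or to $|W_i|/W$. The second case occurs at least once, because $W\le\max W_i$. So $|r|$ is comparable, with absolute constants, to a multiple of $W^{-m/2}$ with $m\in\{1,2,3\}$. The integral is then at most $C\int_0^\infty\min(x,1/x)\,dx/x$. ∎

## Appendix B. A finite Maryland model

We take $\operatorname{arccot}$ with values in $(0,\pi)$.

**Lemma B.1.** *Let $a,b$ be coprime, with $b\ge1$. On $\mathbb C^b\otimes\mathbb C^4$, let $\Theta$ be diagonal, with real entries $\theta_{j,\sigma}\notin\pi\mathbb Z$ such that*
$$|\theta_{j,\sigma}-\theta_{0,\sigma}+\pi aj/b|\le\varepsilon .$$
*Let $B=B_0+B_1+B_2$ be a sum of Hermitian matrices, where $B_0$ commutes with the cyclic shift in $j$, $\operatorname{rank}B_1\le r$ and $\|B_2\|\le\varepsilon$. Then, up to errors $O(1+r+b\varepsilon)$,*
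$$\sum\{\theta_{j,\sigma}/\pi\}=2b,\qquad n_0(\cot\Theta+B)=0,\qquad n_-(\cot\Theta+B)=\frac1\pi\operatorname{Tr}\operatorname{arccot}B .$$

*Proof.* Consider the unitary matrix
$$\mathcal U=e^{2i\Theta}(B+i)(B-i)^{-1}=e^{2i\Theta}e^{2i\operatorname{arccot}B}.$$
Write its eigenvalues as $e^{2i\phi_m}$ with $\phi_m\in[0,\pi)$. The map $B-i$ sends $\ker(\cot\Theta+B)$ onto $\ker(\mathcal U-1)$. We claim that
$$\pi\,(n_-+n_0)(\cot\Theta+B)=\pi\sum\{\theta_{j,\sigma}/\pi\}+\operatorname{Tr}\operatorname{arccot}B-\sum\phi_m.\tag{B.1}$$

To prove it, replace $B$ by $B+t$ and let $t$ decrease from $+\infty$, where both sides vanish. Computing $\det\mathcal U$ shows that the right-hand side lies in $\pi\mathbb Z$. The eigenvalues of $\mathcal U$ turn strictly counterclockwise, because $i\,\mathcal U^{-1}\partial_t\mathcal U=2(1+(B+t)^2)^{-1}>0$. So the two sides jump at the same values of $t$, by the same amounts.

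Now define $\mathcal U_0$ in the same way from $B_0$ and the phases $\theta_{0,\sigma}-\pi aj/b$. Conjugation by the shift multiplies $\mathcal U_0$ by a primitive $b$-th root of unity. Its spectrum is thus a union of four regular $b$-gons. Moreover, $\mathcal U-\mathcal U_0$ is the sum of a matrix of rank at most $r$ and a matrix of norm at most $4\varepsilon$.

We apply min-max to the Hermitian parts of $e^{-i\varphi}\mathcal U$ and $e^{-i\varphi}\mathcal U_0$, for all real $\varphi$. It shows that an arc of length $\ell\in[\pi/2,3\pi/2]$ contains $2b\ell/\pi+O(1+r+b\varepsilon)$ eigenvalues of $\mathcal U$. By differences and complements, this holds for all arcs.

Hence $\sum\phi_m=2\pi b$ and $\dim\ker(\mathcal U-1)=0$, up to the stated error. The same argument applies to $e^{2i\Theta}$. We conclude with (B.1). ∎

## Appendix C. Berezin–Toeplitz operators on $\mathcal Y_l$

We recall the standard quantisation of the sphere [Be]. For $x\in S^2$, let $\mathsf P_x$ be the projector onto the line of $\mathcal Y_l$ on which $x\cdot L=l$. We put
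$$\mathrm{Op}(f)=\frac{2l+1}{4\pi}\int_{S^2}f(x)\,\mathsf P_x\,dx .$$
This map is rotation-equivariant. It satisfies $\mathrm{Op}(1)=1$, $\mathrm{Op}(f)^*=\mathrm{Op}(\bar f)$, $\|\mathrm{Op}(f)\|\le\sup|f|$, and
$$L_i=(l+1)\,\mathrm{Op}(x_i),\qquad[L_i,\mathrm{Op}(f)]=\mathrm{Op}(L_if).$$
We also have
$$\|\mathrm{Op}(f)\mathrm{Op}(g)-\mathrm{Op}(fg)\|\le C\,\|\nabla f\|_\infty\|\nabla g\|_\infty/l .\tag{C.1}$$

Indeed, the coherent states embed $\mathcal Y_l$ in $L^2(S^2)$, in such a way that $\mathrm{Op}(f)=\mathcal Kf\mathcal K$. Here $\mathcal K$ is a projector whose kernel has modulus $\frac{2l+1}{4\pi}\cos^{2l}(d(x,y)/2)$. Schur's test gives $\|[f,\mathcal K]\|\le C\|\nabla f\|_\infty l^{-1/2}$. The difference in (C.1) is $-\mathcal Kf(1-\mathcal K)g\mathcal K$, whose norm is at most $\|[f,\mathcal K]\|\,\|[g,\mathcal K]\|$.

By (C.1), $\hat h=\mathrm{Op}(\mathfrak h)+O(1/l)$. So, if $\hat hY=hY$ and $\|Y\|=1$,
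$$\|\mathrm{Op}((\mathfrak h-h)g)Y\|\le C\|g\|_{C^1}/l .\tag{C.2}$$
Finally,
$$\Lambda[\hat h,\mathrm{Op}(f)]=\sum_ie_i\big(L_i\mathrm{Op}(L_if)+\mathrm{Op}(L_if)L_i\big),\qquad\sum_ie_ix_iL_if=-iXf .$$
Applying (C.1) once more, we obtain
$$[\hat h,\mathrm{Op}(f)]=\frac2l\,\mathrm{Op}(-iXf)+O(\|f\|_{C^2}/l^2).\tag{C.3}$$
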